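\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\paragraph}[1]{\smallskip\noindent{\em #1: }}

\title{Orthogonal Tree-Drawings of Linear Area\\ (Unless the Order Is Fixed)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em straight-line orthogonal} drawing, every edge is a single
horizontal or vertical segment.  This paper studies how much area binary
trees need in planar drawings of this kind.  The best known bounds, both
due to Chan, are $n2^{O(\log^* n)}$ if the children of a node may be
exchanged and $n2^{O(\sqrt{\log n})}$ if they may not.  We show that in the
first case area $O(n)$ suffices, for the whole feasible range of aspect
ratios.  In the second case we give trees that need area
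$n2^{\Omega(\sqrt{\log n})}$, so that Chan's bound is tight up to the
constant in the exponent.
\end{abstract}

\section{Introduction}

Let $T$ be a binary tree with $n$ nodes.  We consider drawings of $T$ that
are {\em planar}, place the nodes at {\em grid-points}, and are
{\em straight-line orthogonal}, i.e., represent each edge by one horizontal
or vertical segment.  Such a drawing is {\em order-preserving} if it also
respects a prescribed order of the edges around each node.  The drawings
need not be upward.  The objective is to keep the {\em area} of the
enclosing rectangle small.  Since nodes occupy distinct grid-points, the
area is at least $n$, and the question is whether this can be achieved up
to a constant factor.

\medskip\noindent{\bf Previous Results:}
Binary trees have drawings of area $O(n)$ if orthogonal edges may bend
\cite{Lei80,Val81}, and also if straight edges may have arbitrary slopes
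\cite{GR04}.  For straight-line orthogonal drawings, the standard recursive
construction gives area $O(n\log n)$ \cite{CDP92}.  In 1996 this was
improved to $O(n\log\log n)$ by Chan, Goodrich, Kosaraju and Tamassia
\cite{CGKT02} and independently by Shin, Kim and Chwa \cite{SKC00}.  More
than twenty years later, Chan \cite{Chan20} reached $n2^{O(\log^* n)}$ and
asked whether linear area is possible.

Less is known if the drawing must be order-preserving as well.  Frati
\cite{Fra07} achieved area $O(n^{3/2})$, and Chan \cite{Chan20} improved
this to $n2^{O(\sqrt{\log n})}$.  To our knowledge, no lower bound other
than the trivial $\Omega(n)$ was known.  Closing the gap, with and without
the order-condition, is among the open problems in the survey by
Di Battista and Frati \cite{DF14}.

Our starting point is a construction by Biedl \cite{Bie17} for a different
drawing model, namely upward order-preserving drawings with arbitrary
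slopes.  She lets a root-to-leaf path cross back and forth between the two
sides of the drawing.  The subtrees that hang off the path, on either side
of it, can then all use the same middle columns.  For bounded arity, one
level of the recursion therefore {\em adds} a constant to the width rather
than multiplying the width by a constant.

\medskip\noindent{\bf Results of this paper:}
This paper resolves both problems, the second one up to a constant in the
exponent.  In both cases the answer depends on whether a path can cross
between the sides of the drawing as it does in Biedl's construction.

If the order is free, then it can.  We let the path cross an odd number of
times, so that its ends lie in opposite corners of the enclosing rectangle.
This condition is unaffected by exchanging rows and columns.  Hence every
step of the recursion can cut the longer side of its rectangle, and it pays
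only an additive overhead for doing so.  The result is a straight-line
orthogonal drawing of area $O(n)$, whose height can be chosen anywhere
between $\Theta(\log n)$ and $\Theta(n/\log n)$
(Theorem~\ref{thm:linear}).  Two further ingredients come from earlier
work.  Cutting rectangles of flexible aspect ratio along with the tree goes
back to Leiserson and Valiant \cite{Lei80,Val81}.  Recursing on parts of
the tree that have two points of attachment was done by Garg and Rusu
\cite{GR04} and by Chan \cite{Chan20}.

If the order is fixed, then it can forbid the turns that are needed for
crossing.  We use this to construct trees for which both width and height
must be $2^{\Omega(\sqrt{\log n})}$ (Theorem~\ref{thm:height}), and from
these we obtain trees that need area
$\Omega(n2^{\sqrt{(\log n)/3}})$ (Theorem~\ref{thm:area}).  In particular,
area $O(n\log^c n)$ is impossible for every constant $c$.  The form of the
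recursion, in which a polynomial increase in size doubles the required
height, is reminiscent of Frati's lower bound for series-parallel graphs
\cite{Fra10}.

\section{Background}

A {\em binary tree} $T$ is a rooted tree in which no node has more than two
children.  Its {\em size} $|T|$ is its number of nodes.  A {\em subtree}
always consists of one node and all its descendants.  The {\em heavy path}
of $T$ starts at the root and repeatedly moves to a child with largest
subtree until it reaches a leaf.  Every subtree that hangs off the heavy
path has size at most $|T|/2$.  All logarithms have base 2.

From now on a {\em drawing} maps the nodes to distinct grid-points and the
edges to horizontal or vertical segments, such that no edge contains a node
other than its endpoints and two edges meet only at a common endpoint.  A
{\em $W\times H$ rectangle} consists of $W$ consecutive columns and $H$
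consecutive rows of the grid.  If this is the smallest rectangle that
contains a drawing, then the drawing has {\em width} $W$, {\em height} $H$
and {\em area} $WH$.  Note that whenever an edge meets a row or a column,
it contains a grid-point of that row or column.

In an {\em ordered} binary tree, each child is designated as left or right.
A drawing is {\em order-preserving} if, at every node that has a parent and
two children, the edges to the parent, the left child and the right child
appear in counter-clockwise order.  This property is inherited by the
drawings of subtrees and is maintained if the drawing is rotated.

For comparison with \cite{Bie17} we recall the {\em rooted pathwidth}
$rpw(T)$.  It equals 1 if $T$ has only one leaf.  Otherwise it is the
smallest $r$ for which some root-to-leaf path has only subtrees of rooted
pathwidth at most $r-1$ hanging off it.

\section{Drawings of linear area}
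\label{sec:linear}

In this section the children of a node may be drawn in either order.

\begin{theorem}
\label{thm:linear}
Let $T$ be a binary tree with $n\geq 2$ nodes and let $b\geq 1$ be an
integer.  Then $T$ has a straight-line orthogonal drawing of height
$b+O(\log n)$ and width $O(n/b+\log n)$ with the root in the top-left
corner.
\end{theorem}

The recursion handles two kinds of {\em pieces} of $T$, subtrees and
chains.  To define a {\em chain}, take a root-to-leaf path $P$ of some
subtree, and $k\geq 4$ consecutive nodes $v_1,\dots,v_k$ of $P$, listed
from the top down.  Each $v_i$ has at most one child that is not on $P$.
Let $S_i$ be the subtree at this child, and let $S_i$ be empty if there is
no such child.  The chain is the part of $T$ induced by $v_1,\dots,v_k$ and
$S_1,\dots,S_k$.  Its {\em length} is $k$, and its {\em size} is its total
number of nodes.

A {\em corner-drawing} of a subtree is a drawing within a given rectangle
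that has the root in the top-left corner.  A {\em corner-drawing} of a
chain has $v_1$ in the top-left corner and $v_k$ in the bottom-right
corner.  We say that a piece {\em fits} $W\times H$ if it has a
corner-drawing in every $W'\times H'$ rectangle with $W'\geq W$ and
$H'\geq H$.  By reflecting, we can move the root of a subtree to any corner
we like.  Moreover, a reflection that exchanges rows and columns and fixes
the top-left corner turns corner-drawings into corner-drawings.  Hence
\begin{equation}
\label{eq:transpose}
\text{a piece fits $W\times H$ if and only if it fits $H\times W$.}
\end{equation}

\subsection{One step of the recursion}

We first draw a chain by letting its path cross once from the top row to
the bottom row.

\begin{lemma}
\label{lem:cross}
Consider a chain of length $k$, and let $H\geq 1$.  If every non-empty
$S_i$ fits $W_i\times H$, then the chain fits
$(\sum_i W_i+k+1)\times(H+1)$, where the sum is over the non-empty $S_i$.
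\end{lemma}
\begin{proof}
Fix a rectangle of at least this width and of height $H'\geq H+1$.  Give
each $S_i$ a {\em box} with $H'-1$ rows and $W_i$ columns, or with one
column if $S_i$ is empty.  Reserve one more column, the
{\em crossing column}, and give all surplus columns to the box of $S_k$.
Arrange these from left to right in the order
$$S_1,\ \dots,\ S_{k-3},\ S_{k-1},\ \text{crossing column},\ S_{k-2},\ S_k.$$
Boxes to the left of the crossing column omit the top row, and boxes to the
right of it omit the bottom row.  See also Fig.~\ref{fig:step}(a).  Now
place the nodes as follows, using a suitably reflected corner-drawing for
each non-empty $S_i$.
\begin{itemize}
\item For $i\leq k-3$, the root of $S_i$ is in the top-left corner of its
  box, and $v_i$ is immediately above this corner.
\item Node $v_{k-2}$ is at the top of the crossing column.  The root of
  $S_{k-2}$ is in the top-left corner of its box, immediately to the right
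  of $v_{k-2}$.
\item Node $v_{k-1}$ is at the bottom of the crossing column.  The root of
  $S_{k-1}$ is in the bottom-right corner of its box, immediately to the
  left of $v_{k-1}$.
\item The root of $S_k$ is in the bottom-right corner of its box, and $v_k$
  is immediately below this corner.
\end{itemize}
The path $v_1,\dots,v_k$ runs along the top row to the crossing column,
down this column, and then along the bottom row, so it avoids all boxes.
The edge from $v_i$ to $S_i$ has unit length, and hence the drawing is
planar.  Since $k\geq 4$, node $v_1$ is placed by the first rule and lies
in the top-left corner.  Node $v_k$ lies in the bottom-right corner.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  v/.style={circle,fill,inner sep=1.5pt},
  r/.style={circle,draw,fill=white,inner sep=1.2pt}]
\draw[fill=gray!15] (0,0) rectangle (1,2.4);     \node at (0.5,1.2) {$S_1$};
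\draw[fill=gray!15] (1.4,0) rectangle (2.4,2.4); \node at (1.9,1.2) {$S_2$};
\draw[fill=gray!15] (2.8,0) rectangle (3.8,2.4); \node at (3.3,1.2) {$S_4$};
\draw[fill=gray!15] (4.8,0.6) rectangle (5.8,3); \node at (5.3,1.8) {$S_3$};
\draw[fill=gray!15] (6.2,0.6) rectangle (7.2,3); \node at (6.7,1.8) {$S_5$};
\draw[very thick] (0,3)--(4.3,3)--(4.3,0)--(7.2,0);
\draw (0,3)--(0,2.4) (1.4,3)--(1.4,2.4) (4.3,3)--(4.8,3)
      (4.3,0)--(3.8,0) (7.2,0)--(7.2,0.6);
\node[v,label=above:$v_1$] at (0,3) {};
\node[v,label=above:$v_2$] at (1.4,3) {};
\node[v,label=above:$v_3$] at (4.3,3) {};
\node[v,label=below:$v_4$] at (4.3,0) {};
\node[v,label=below:$v_5$] at (7.2,0) {};
\node[r] at (0,2.4) {}; \node[r] at (1.4,2.4) {}; \node[r] at (4.8,3) {};
\node[r] at (3.8,0) {}; \node[r] at (7.2,0.6) {};
\node at (3.6,-1.1) {(a)};
\begin{scope}[xshift=9cm]
\draw[fill=gray!15] (0,0) rectangle (2,3);
\draw[fill=gray!15] (2.5,0) rectangle (4.5,3);
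\draw[fill=gray!15] (5,0) rectangle (7,3);
\draw[dashed,thick] (0,3)--(2,0) (2.5,0)--(4.5,3) (5,3)--(7,0);
\draw[very thick] (2,0)--(2.5,0) (4.5,3)--(5,3);
\node[v,label=above:$v_1$] at (0,3) {};
\node[v] at (2,0) {};
\node[v,label=below:$v_j$] at (2.5,0) {};
\node[v,label=above:$v_{j+3}$] at (4.5,3) {};
\node[v] at (5,3) {};
\node[v,label=below:$v_k$] at (7,0) {};
\node at (3.5,-1.1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The construction of Lemma~\ref{lem:cross} for $k=5$.
(b) Joining three chains.  Dashed lines stand for the paths inside the
three corner-drawings.}
\label{fig:step}
\end{figure}

Lemma~\ref{lem:cross} is too wasteful for long chains.  We cut these into
three chains, so that the path crosses three times.

\begin{lemma}
\label{lem:split}
Every piece $X$ of size $n$ contains node-disjoint pieces $X_1,\dots,X_q$
with $0\leq q\leq 12$, called its {\em parts}, such that the following
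holds.
\begin{enumerate}
\item[(a)] Every part has size at most $n/2$, except possibly when $X$ is a
  chain and the part is a subtree.
\item[(b)] If $H\geq 1$ and every part $X_i$ fits $W_i\times H$, then $X$
  fits $(\sum_i W_i+15)\times (H+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We distinguish by the kind of piece.

\paragraph{Case 1: $X$ is a chain of length $k\leq 11$}
The parts are the non-empty subtrees $S_i$, and (b) holds by
Lemma~\ref{lem:cross}.

\paragraph{Case 2: $X$ is a chain of length $k\geq 12$}
Let $m$ be minimal such that $v_1,\dots,v_m$ and $S_1,\dots,S_m$ together
have more than $n/2$ nodes.  Set $j:=\min\{\max\{m,5\},k-7\}$, so that
$5\leq j\leq k-7$.  Cut $X$ into the three chains with paths
$$v_1,\dots,v_{j-1},\qquad v_j,\dots,v_{j+3},\qquad v_{j+4},\dots,v_k.$$
Each of them has length 4 or size at most $n/2$.  Indeed, the first one has
length 4 if $j=5$, and otherwise $j\leq m$, so that it ends before $v_m$.
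The last one has length 4 if $j=k-7$, and otherwise $j\geq m$, so that it
begins after $v_m$.

Those of the three chains that have length more than 4 become parts.  For
each of the others, its at most four non-empty subtrees $S_i$ become parts,
and we draw it with Lemma~\ref{lem:cross} at the cost of five extra columns
and one extra row.  This gives at most 12 parts and at most 15 extra
columns, and (a) holds.

Given any rectangle that is at least as large as stated in (b), divide its
columns into three consecutive groups that are wide enough for the three
chains.  Put a corner-drawing of full height into each group, and reflect
the middle one upside down; see Fig.~\ref{fig:step}(b).  Then $v_{j-1}$ and
$v_j$ are adjacent grid-points in the bottom row, and $v_{j+3}$ and
$v_{j+4}$ are adjacent grid-points in the top row.  Adding these two edges
gives a corner-drawing of $X$.

\paragraph{Case 3: $X$ is a subtree}
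If the heavy path of $X$ has fewer than four nodes, then temporarily extend
it beyond its leaf until it has four nodes.  View $X$ as a chain along this
path, and use the parts from Case 1 or Case 2.  Then (b) holds, since a
corner-drawing of the chain has the root of $X$ in the top-left corner.  A
part that is a subtree hangs off the heavy path and so has size at most
$n/2$.  A part that is a chain occurs only in Case 2, where no nodes were
added, and so it has size at most $n/2$ as well.
\end{proof}

\subsection{Bounding the area}

Define the {\em rank} of a piece of size $n$ to be $2\lceil\log n\rceil+1$
if it is a subtree and $2\lceil\log n\rceil+2$ if it is a chain.  By
Lemma~\ref{lem:split}(a), all parts of a piece have smaller rank than the
piece itself.  A piece of rank $r$ has size $n\geq 2^{r/2-2}$, and hence
\begin{equation}
\label{eq:rank}
\sqrt{n}\ \geq\ 2^{r/4-1}.
\end{equation}
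Set $c_0:=1$ and $c_r:=c_{r-1}+54\,r\,2^{-r/4}$ for $r\geq 1$.  This
sequence is increasing and bounded; in fact $c_r<1800$ for all $r$.

\begin{lemma}
\label{lem:fit}
Let $X$ be a piece of size $n$ and rank $r$, and let $a,b$ be positive
reals with $ab\geq c_r^2\,n$.  Then $X$ fits
$(\lceil a\rceil+r)\times(\lceil b\rceil+r)$.
\end{lemma}
\begin{proof}
We use induction on $r$.  A piece of rank 1 has no parts, so that the
argument below also covers the base case.  By (\ref{eq:transpose}) we may
assume $a\geq b$, and therefore $a\geq c_r\sqrt{n}$.

Let $X_1,\dots,X_q$ be the parts of $X$, let $n_i$ be the size of $X_i$,
and set $a_i:=c_{r-1}^2\,n_i/b$.  Since $X_i$ has rank at most $r-1$, by
induction it fits $W_i\times H$, where
$$W_i:=\lceil a_i\rceil+r-1\ \leq\ a_i+r
\qquad\text{and}\qquad H:=\lceil b\rceil+r-1.$$
The parts are disjoint, so $\sum_i n_i\leq n$.  Using $ab\geq c_r^2n$, then
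$a\geq c_r\sqrt n$, and finally (\ref{eq:rank}), we obtain
$$\sum_i a_i\ \leq\ a\,\frac{c_{r-1}^2}{c_r^2}
\ \leq\ a-\frac{a}{c_r}(c_r-c_{r-1})
\ \leq\ a-\sqrt{n}\cdot 54\,r\,2^{-r/4}
\ \leq\ a-27r.$$
Hence $\sum_i W_i+15\leq (a-27r)+12r+15\leq a$.  By
Lemma~\ref{lem:split}(b), piece $X$ fits
$\lceil a\rceil\times(\lceil b\rceil+r)$, which is more than we need.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Tree $T$ is a piece of rank $r\leq 2\log n+3$.  Apply Lemma~\ref{lem:fit}
with the given $b$ and with $a:=c_r^2\,n/b\in O(n/b)$.
\end{proof}

\begin{corollary}
\label{cor:linear}
Every binary tree has a straight-line orthogonal drawing of area $O(n)$.
More precisely, for every integer $b$ with $\log n\leq b\leq n/\log n$ it
has such a drawing of height $O(b)$ and width $O(n/b)$.
\end{corollary}

The range for $b$ is asymptotically best possible.  The width and the
height of a planar grid-drawing of a tree are both at least its pathwidth
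\cite{FLW03}, which is $\Omega(\log n)$ for complete binary trees.

\section{Preserving the order?}
\label{sec:lower}

The construction of Lemma~\ref{lem:cross} chooses on which side of the path
each subtree goes.  We now show that without this freedom the area can be
much larger.  All drawings in this section are order-preserving.

Our trees are built from {\em combs}.  A comb has a root-to-leaf path
$v_0,v_1,\dots,v_{q+1}$, its {\em spine}.  The root $v_0$ has no child
other than $v_1$.  Each of $v_1,\dots,v_q$ has a second child, and the
subtree at this child is its {\em tooth}.  For $1\leq i\leq q$, call $v_i$
an {\em L-node} if $v_{i+1}$ is its left child, and an {\em R-node}
otherwise.

We always walk along the spine away from the root.  In a drawing, the edge
to the tooth of an L-node then leaves on our left-hand side.  Consequently
{\em the spine cannot turn left at an L-node}, since no direction would
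remain for this edge.  If the spine goes straight at an L-node, then the
edge to the tooth is perpendicular to it.  Symmetrically, the edge to the
tooth of an R-node leaves on our right-hand side, and the spine cannot turn
right there.

The {\em rotation} of a directed path in a drawing is its number of right
turns minus its number of left turns.  This quantity is a standard tool for
orthogonal drawings, see e.g.\ \cite{DLV98}.  We need that it is small if
the drawing has few rows.  The proof uses the secant argument from Hopf's
proof of the Umlaufsatz \cite{Hopf35}.

\begin{lemma}
\label{lem:rotation}
In a drawing of height at most $H$, or of width at most $H$, the rotation
of every path has absolute value less than $4(H+1)$.
\end{lemma}
\begin{proof}
By symmetry we may assume that the height is at most $H$.  Round off every
turn of the path with a quarter-circle of radius $1/4$.  This gives a
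simple regular $C^1$-curve $\gamma:[0,1]\to\mathbb{R}^2$.  The intersection
of the path with any one column has at most $H$ components, since each of
them contains a grid-point.  Rounding does not change the number of
components.

For $s<t$ consider the direction of $\gamma(t)-\gamma(s)$, and for $s=t$
the direction of the tangent at $\gamma(s)$.  This direction depends
continuously on $(s,t)$ in the triangle $0\leq s\leq t\leq 1$, so it is
described by a continuous real angle $\theta(s,t)$.  If the path has
rotation $\rho$, then
$$|\rho|\cdot\frac{\pi}{2}\ =\ |\theta(1,1)-\theta(0,0)|
\ \leq\ |\theta(0,1)-\theta(0,0)|+|\theta(1,1)-\theta(0,1)|.$$
We can have $\theta(0,t)\equiv\pi/2 \pmod\pi$ only if $\gamma(t)$ lies in
the column of $\gamma(0)$.  While $\gamma(t)$ stays in one component of the
intersection with this column, $\theta(0,t)$ is constant.  So $\theta(0,t)$
attains at most $H$ values that are congruent to $\pi/2$ modulo $\pi$, and
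by continuity $|\theta(0,1)-\theta(0,0)|<(H+1)\pi$.  The same argument for
$\theta(s,1)$ and the column of $\gamma(1)$ bounds the second term.  Hence
$|\rho|<4(H+1)$.
\end{proof}

A tooth may wind around the spine, but only few teeth can do so at the same
place.  Call a sub-path of the spine {\em eastbound} if each of its edges
is vertical or directed to the right, and its first and last edge are
horizontal.

\begin{lemma}
\label{lem:trap}
Let $\gamma$ be an eastbound sub-path of the spine in a drawing of a comb
that has height at most $H$.  If more than $2H$ interior nodes of $\gamma$
are L-nodes, then some tooth lies strictly above the lowest row of
$\gamma$.  If more than $2H$ of them are R-nodes, then some tooth lies
strictly below the highest row of $\gamma$.
\end{lemma}
\begin{proof}
Consider the open vertical strip between the columns of the two ends of
$\gamma$.  It contains all interior nodes of $\gamma$, and $\gamma$ divides
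it into an upper and a lower region.  The upper region is on the left-hand
side of $\gamma$.

For each interior L-node $v$, take its tooth together with the edge from
$v$ to the tooth, but without $v$ itself.  These sets are connected,
pairwise disjoint and disjoint from $\gamma$, and each of them begins in
the upper region.  Any of them that meets one of the two bounding columns
contains a grid-point there, so at most $2H$ of them do.  Hence one of them
stays in the upper region, where every point is strictly above some point
of $\gamma$.  The argument for R-nodes is symmetric.
\end{proof}

\subsection{Width and height}

Biedl \cite{Bie17} showed that width $2rpw(T)-1$ suffices for
order-preserving straight-line drawings with arbitrary slopes.  In
orthogonal drawings, both dimensions may have to be exponential in the
rooted pathwidth.

\begin{theorem}
\label{thm:height}
For every $k\geq 0$ there is an ordered binary tree $T_k$ with
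$rpw(T_k)\leq k+1$ and $\log|T_k|\leq(3k^2+19k)/2$ such that every
order-preserving straight-line orthogonal drawing of $T_k$ has width and
height at least $2^k$.
\end{theorem}
\begin{proof}
Let $T_0$ be a single node.  For $k\geq 1$, set $H:=2^k$ and
$m:=(2H+2)(2H+4)$.  Tree $T_k$ is a comb in which all teeth are copies of
$T_{k-1}$.  The interior of its spine consists of $m$ {\em runs} of $4H+3$
L-nodes each, where every run is followed by one R-node.

Using the spine as path shows $rpw(T_k)\leq rpw(T_{k-1})+1$.  Since
$H\geq 2$, there are $q=m(4H+4)\leq 72H^3$ teeth, and so
$$|T_k|\ =\ 2+q(1+|T_{k-1}|)\ \leq\ 146H^3\,|T_{k-1}|
\ \leq\ 2^{3k+8}\,|T_{k-1}|.$$
Summing the exponents gives the bound on the size.

Since drawings can be rotated, it suffices to bound the height.  Assume for
contradiction that $T_k$ has a drawing of height at most $H$.  By induction
every tooth has height at least $H/2$.  We will find one row that has a
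tooth strictly above it and a tooth strictly below it.  The height is then
at least $H+1$, which is the desired contradiction.

\paragraph{Step 1: A long part of the spine is eastbound}
Each run has more than $H$ nodes, so it does not lie in a single column.
Choose a horizontal edge $e_i$ between two nodes of the $i$th run.  Let
$\rho_i$ be the rotation of the sub-path of the spine that begins with
$e_1$ and ends with $e_i$.  Both edges are horizontal, so $\rho_i$ is even.

Between $e_i$ and $e_{i+1}$ there is only one R-node, and hence at most one
left turn.  So $\rho_{i+1}\geq\rho_i-1$, and by parity
$\rho_{i+1}\geq\rho_i$.  With Lemma~\ref{lem:rotation} this gives
$$0=\rho_1\leq\rho_2\leq\dots\leq\rho_m\leq 4H+2.$$
There are at most $2H+2$ distinct values in this sequence, so one value is
shared by $2H+4$ consecutive runs.  Renumber these runs, and their chosen
edges, as $0,1,\dots,2H+3$.  The edges $e_0,\dots,e_{2H+3}$ all have the
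same direction.  After rotating the drawing by $180^\circ$ if needed, they
are directed to the right.

For $0\leq i\leq 2H+2$, the spine has equally many left and right turns
between $e_i$ and $e_{i+1}$.  Therefore
\begin{itemize}
\item[($*$)] either the spine does not turn between $e_i$ and $e_{i+1}$, or
  it turns exactly twice.  In the latter case the two turns are the ends of
  a vertical segment, and one of them is at the R-node between the two
  runs.
\end{itemize}
In particular, the sub-path $\gamma$ that begins with $e_1$ and ends with
$e_{2H+2}$ is eastbound; see Fig.~\ref{fig:stairs}.  Let $y^*$ be the
highest row of $\gamma$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  v/.style={circle,fill,inner sep=1.5pt},
  r/.style={rectangle,draw,fill=white,inner sep=2.2pt}]
\draw[dotted] (-0.5,0.7)--(10.5,0.7); \node[right] at (10.5,0.7) {$y^*$};
\draw[fill=gray!15] (4,1.1) rectangle (6,2.2);  \node at (5,1.65) {$T_{k-1}$};
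\draw[fill=gray!15] (1.5,-1.5) rectangle (3.5,-0.4);
\node at (2.5,-0.95) {$T_{k-1}$};
\draw (5,0.7)--(5,1.1) (2.5,0)--(2.5,-0.4);
\draw[very thick,->] (0,0)--(2.5,0)--(2.5,0.7)--(7.5,0.7)--(7.5,0.1)--(10,0.1);
\foreach \x in {0.5,1,1.5,2} \node[v] at (\x,0) {};
\foreach \x in {2.5,3,3.5,4,4.5,5,5.5,6,6.5,7,7.5} \node[v] at (\x,0.7) {};
\foreach \x in {8,8.5,9,9.5} \node[v] at (\x,0.1) {};
\node[r] at (2.5,0) {}; \node[r] at (7.5,0.1) {};
\node[below] at (5,0.6) {$\sigma$}; \node[below] at (9,0) {$\gamma$};
\end{tikzpicture}
\caption{Part of the path $\gamma$, with L-nodes as dots and R-nodes as
squares.  Only two teeth are shown.}
\label{fig:stairs}
\end{figure}

\paragraph{Step 2: Some tooth is below $y^*$}
Path $\gamma$ has $2H+1$ interior R-nodes, so this holds by
Lemma~\ref{lem:trap}.

\paragraph{Step 3: Some tooth is above $y^*$}
By ($*$), every maximal horizontal segment of $\gamma$ contains one of the
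chosen edges.  So there is an $i$ with $1\leq i\leq 2H+2$ such that $e_i$
lies in row $y^*$.  Let $\sigma$ be the maximal horizontal sub-path of run
$i$ that contains $e_i$.

If run $i$ has nodes before $\sigma$, then the spine turns at the first
node of $\sigma$.  By ($*$), applied to $e_{i-1}$ and $e_i$, it runs
vertically from the preceding R-node up to this turn.  So fewer than $H$
nodes of the run come before $\sigma$.  In the same way, fewer than $H$ of
them come after $\sigma$.  Hence $\sigma$ has at least $2H+3$ nodes, and so
at least $2H+1$ interior L-nodes.  Since $\sigma$ is eastbound and lies in
row $y^*$, Lemma~\ref{lem:trap} gives a tooth strictly above $y^*$.
\end{proof}

The size-bound is at most $\frac32(k+4)^2$.  So for large $n$ we can take
$k=\lfloor\sqrt{(2/3)\log n}\rfloor-4$ and attach a path to a leaf of $T_k$
to reach exactly $n$ nodes.

\begin{corollary}
There are ordered binary trees with $n$ nodes for which every
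order-preserving straight-line orthogonal drawing has width and height
$\Omega(2^{\sqrt{(2/3)\log n}})$.
\end{corollary}

\subsection{Area}

Theorem~\ref{thm:height} does not yet give a super-linear bound on the
area, because nothing forces the other dimension to be large.  We therefore
use a long comb that has only L-nodes.  Its spine can turn in one direction
only, and so it consists of few straight segments.  Copies of $T_k$ then
keep these segments far apart.

\begin{theorem}
\label{thm:area}
There are ordered binary trees with $n$ nodes for which every
order-preserving straight-line orthogonal drawing has area
$\Omega(n\,2^{\sqrt{(\log n)/3}})$.
\end{theorem}
\begin{proof}
Let $n$ be sufficiently large, and set
$$N:=\lfloor (n-2)/3\rfloor,\quad
k:=\lfloor\sqrt{(\log n)/3}\rfloor-4,\quad
h:=2^k,\quad s:=|T_k|,\quad \Lambda:=2h^2s.$$
By Theorem~\ref{thm:height} we have
$\log(64h\Lambda^2)\leq 3k^2+24k+8=3(k+4)^2-40\leq\log N$, so that
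\begin{equation}
\label{eq:N}
N\ \geq\ 64\,h\Lambda^2.
\end{equation}
Take a comb in which the interior spine-nodes $v_1,\dots,v_N$ are all
L-nodes.  The tooth of $v_i$ is a copy of $T_k$ if $s$ divides $i$, and a
single node otherwise.  This comb has at most $3N+2\leq n$ nodes, and we
may attach a path to a leaf to reach exactly $n$ nodes.  Fix a drawing of
the comb of width $W$, height $H$ and area $A=WH$.  It contains a drawing
of $T_k$, so $W,H\geq h$.  We will show $A\geq Nh/24$, which proves the
theorem.

Call a maximal straight sub-path of the spine a {\em segment}.  All turns
of the spine are right turns.  By Lemma~\ref{lem:rotation}, the number of
segments is hence at most $4(\min\{W,H\}+1)\leq 8\sqrt{A}$.

We first count the nodes on horizontal segments.  Group the columns from
left to right into {\em slabs} of $\Lambda$ columns, and group the rows
into {\em bands} of $h$ rows; the last slab and the last band may be
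smaller.  A horizontal segment {\em spans} a slab if it has points both to
the left and to the right of the slab.  A node of the segment is {\em deep}
if it lies in a slab that the segment spans.  Every other node of the
segment shares its slab with one of the two ends.  So each segment has at
most $2\Lambda$ nodes that are not deep.

Now fix a {\em cell}, i.e., the intersection of a slab and a band.  We
claim that it contains at most $3\Lambda$ deep nodes.  Consider the
horizontal segments that lie in the band and span the slab.  They use
distinct rows, so there are at most $h$ of them.  The topmost and the
bottommost one have at most $\Lambda$ nodes each in the cell.

Let $\sigma$ be any of the others.  The spine goes straight at all nodes of
$\sigma$ in the cell, so the edges to their teeth all point to the same
side of $\sigma$.  On this side the band contains another segment $\sigma'$
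that spans the slab.  Consider the rectangle bounded by $\sigma$, $\sigma'$
and the first and last column of the slab.  Fewer than $h$ rows lie
strictly between $\sigma$ and $\sigma'$.  A copy of $T_k$ that is attached
to a node of $\sigma$ in the cell has its root in this rectangle.  It
cannot stay inside, since it has height at least $h$, and it cannot meet
$\sigma$ or $\sigma'$.  So it uses one of the fewer than $2h$ remaining
grid-points on the left or right side of the rectangle.  Hence there are
fewer than $2h$ such copies.  The nodes of $\sigma$ in the cell are
consecutive on the spine, and so there are fewer than $2hs$ of them.
Altogether the cell contains at most $2\Lambda+h\cdot 2hs=3\Lambda$ deep
nodes, as claimed.

The last slab is not spanned by any segment, so at most $W/\Lambda$ slabs
contain deep nodes.  There are $\lceil H/h\rceil\leq 2H/h$ bands.
Therefore the horizontal segments have at most $6A/h$ deep nodes in total.
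Exchanging the roles of rows and columns gives the same bounds for vertical
segments.  Each of $v_1,\dots,v_N$ lies on some segment, so
$$N\ \leq\ \frac{12A}{h}+2\Lambda\cdot 8\sqrt{A}.$$
If we had $A<Nh/24$, then the first term would be less than $N/2$.  The
second term would be less than $4\Lambda\sqrt{Nh}$, which is at most $N/2$
by (\ref{eq:N}).  This is impossible, and so $A\geq Nh/24$.
\end{proof}

Chan \cite{Chan20} proved that every ordered binary tree with $n$ nodes has
an order-preserving straight-line orthogonal drawing of area
$n2^{O(\sqrt{\log n})}$.  Combining this with Theorem~\ref{thm:area} gives:

\begin{corollary}
The worst-case area of order-preserving straight-line orthogonal drawings
of binary trees is $n2^{\Theta(\sqrt{\log n})}$.
\end{corollary}

\section{Conclusion}

This paper studied the worst-case area of straight-line orthogonal drawings
of binary trees.  It is $\Theta(n)$ if the order of the children can be
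chosen, and $n2^{\Theta(\sqrt{\log n})}$ if it is prescribed.  The upper
bound lets paths cross between opposite sides of the drawing, and the lower
bound uses orders that rule out such crossings.

Several questions remain.  We did not determine the constant in the
exponent for order-preserving drawings, and we have no reason to believe
that $1/\sqrt{3}$ is the right value.  The constant hidden in
Corollary~\ref{cor:linear} is very large; how small can it be made?
Finally, for unordered ternary trees the best upper bound that we know of
is $O(n^{1.576})$ \cite{CFP19}.  Lemma~\ref{lem:cross} does not extend to
these, because a node of degree 4 cannot lie in the top or bottom row.  Do
ternary trees have straight-line orthogonal drawings of area $n^{1+o(1)}$?

\end{document}
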